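# Allard's boundary regularity theorem for anisotropic varifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Rosa and Resende proved boundary regularity for Lipschitz graphs with anisotropic mean curvature in $L^p$, at points where all mass ratios are at most $\frac12+\sigma$. We prove a boundary regularity theorem for general rectifiable varifolds, under a weaker ellipticity condition, with hypotheses at one scale and with the optimal Hölder exponent. For Lipschitz graphs, we remove the density hypothesis when the integrand is close enough to area. A counterexample shows that it cannot be removed in general.

## 1. Introduction

### Setting

Let $m\ge2$, $n\ge1$ and $N=m+n$. Let $G=G(N,m)$ be the Grassmannian, with planes identified with orthogonal projections. Matrices carry the Hilbert–Schmidt norm.

An integrand is a positive function $F\in C^2(\overline B_1\times G)$. Its first variation is [DDG, Lemma A.2]
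$$\delta_FV(g)=\int \big[D_zF\cdot g+\operatorname{tr}(A^F_z(T)Dg)\big]\,dV(z,T).$$
Here $A^F_z(T)=F(z,T)P_T$, where $P_T$ is a generally oblique projection onto $T$, determined by $F$ and $D_TF$ at $(z,T)$. The matrix $A^F$ is the transpose of the matrix $\mathcal B_F$ of [DR]. For area, $P_T=T$.

A *stress* is a map $A\in C^1(G;\mathbb R^{N\times N})$ with $\operatorname{im}A(T)=T$ for all $T$. Consider the following condition.

**(Q)** For every $S\in G$ there is a matrix $\mathcal N_S$ with $\mathcal N_SS=0$, $|\mathcal N_S|\le\Lambda$, and $\operatorname{tr}(A(T)\mathcal N_S)\ge|T-S|^2$ for all $T\in G$.

The integrand satisfies the *quadratic exposed condition* (QEC) of [JKL] if all the $A^F_z$ satisfy (Q) with one $\Lambda$. The *uniform scalar atomic condition* (USAC) of [DT] is the special case where $\mathcal N_S$ is a multiple of $I-P_S$. Since $\operatorname{tr}(P_T(I-P_S))=\frac12\operatorname{tr}((P_T-P_S)^2)$, USAC is open in $C^2(G)$, with locally uniform constants, and holds near area.

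### Previous results

- For area, boundary regularity of varifolds is due to Allard [A75], and to Bourni [B] for $C^{1,\alpha}$ boundaries. Dimler [D] proves boundary regularity for Lipschitz solutions of the minimal surface system on $C^2$ domains, with no density hypothesis.
- For anisotropic minimizers and almost minimizers, see Hardt [H] and Duzaar–Steffen [DS].
- Without minimality, the best anisotropic boundary result I know in general codimension is that of De Rosa–Resende [DR]. It assumes USAC, a Lipschitz graph with $C^{1,\alpha}$ boundary, mean curvature in $L^p$ with $p>m$, and mass ratios at most $\frac12+\sigma$ at all small scales. It gives $C^{1,\eta}$ regularity, where $\sigma$ and $\eta$ depend on the Lipschitz constant.
- De Rosa–Firester–Tsiamis [DFT] recently proved the *interior* Allard theorem for integral varifolds and autonomous QEC integrands. They use the anisotropic Michael–Simon inequality of Firester–Tsiamis [FT] and De Philippis–Gennaioli–Pigati–Rindler [DGPR].

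### New results

Fix $\alpha\in(0,1]$ and $p\in(m,\infty)$, and put $\gamma=\min\{\alpha,1-m/p\}$. In Theorems A and B we assume the following.

- $F$ satisfies QEC and $0<r\le1$.
- $L$ is an $(m-1)$-dimensional subspace. The boundary $\Gamma$ is the graph of $\varphi:L\cap B_r\to L^\perp$, with $\varphi(0)=0$, $D\varphi(0)=0$ and $[D\varphi]_\alpha\le\kappa$.
- $V=\mathbf v(M,\theta)$ is a rectifiable $m$-varifold in $B_r$ with real multiplicity $\theta\ge1$.
- $\delta_FV(g)=-\int H\cdot g\,d\|V\|$ for all $g\in C^1_c(B_r\setminus\Gamma;\mathbb R^N)$.

Set
$$\mathbf d(r)=r\sup(|D_zF|+|D_zD_TF|)+\kappa r^\alpha+r^{1-m/p}\|H\|_{L^p(B_r,\|V\|)}.$$
Call $V$ *regular at scale $r$* if $\Sigma=\operatorname{spt}\|V\|\cap B_{r/100}$ is an $m$-dimensional $C^{1,\gamma}$ submanifold with boundary $\Gamma\cap B_{r/100}$, and $\theta<2$ a.e. on $\Sigma$.

**Theorem A.** *For $\delta\in(0,\frac12]$ there are $\varepsilon_*,C>0$, depending only on $F,m,n,\alpha,p,\delta$, with the following property. Suppose that $0\in\operatorname{spt}\|V\|$, that $\|V\|(B_r)\le(1-\delta)\omega_mr^m$, and that for some $m$-plane $S\supset L$*
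$$e:=\mathbf d(r)+\Big(r^{-m-2}\int_{B_r}\operatorname{dist}(z,S)^2\,d\|V\|\Big)^{1/2}\le\varepsilon_*.$$
*Then $V$ is regular at scale $r$, and for $z,z'\in\Sigma$*
$$|T_z\Sigma-S|\le Ce,\qquad |T_z\Sigma-T_{z'}\Sigma|\le Ce\,(|z-z'|/r)^\gamma.$$

Say that $V$ *spans* $\Gamma$ if $\operatorname{spt}\|V\|$ contains the support of a locally integral current $R$, with integer or mod 2 coefficients, such that $\partial R=[\![\Gamma]\!]$ in $B_r$.

**Theorem B.** *There is $\sigma=\sigma(F,m,n,\alpha,p)>0$ such that, if $V$ spans $\Gamma$, $\mathbf d(r)\le\sigma$ and $\|V\|(B_r)\le(\frac12+\sigma)\omega_mr^m$, then $V$ is regular at scale $r$.*

A Lipschitz graph spans its boundary, and $\mathbf d(r)\to0$ as $r\to0$. So Theorem B contains the regularity theorem of [DR]. As in the proof given there, the radius of regularity depends on $\|H\|_{L^p}$. Theorem B needs neither a graph nor a Lipschitz bound, uses one scale, and replaces USAC by QEC.

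**Theorem C.** *For every $K$ there is $\delta_0=\delta_0(m,n,\alpha,p,K)>0$ with the following property. Let $\Omega\subset\mathbb R^m$ be a $C^{1,\alpha}$ domain, and let $u:\overline\Omega\to\mathbb R^n$ be $K$-Lipschitz with $C^{1,\alpha}$ boundary values. Suppose its graph has $F$-mean curvature in $L^p$, where $F$ is a $C^2$ integrand defined near the graph. If $x_0\in\partial\Omega$ and $\|F((x_0,u(x_0)),\cdot)-1\|_{C^2(G)}\le\delta_0$, then $u$ is $C^{1,\gamma}$ up to the boundary near $x_0$.*

**Theorem D.** *Let $m\ge4$ and $n\ge9$. Every $C^\infty$ neighbourhood of area contains an autonomous USAC integrand $F$ admitting an $F$-stationary Lipschitz graph over a half-space that has linear boundary values and is not differentiable at the boundary point $0$.*

Thus the density hypothesis of [DR] cannot be dropped, and $\delta_0$ in Theorem C must depend on $K$.

Theorem A is sharp in three respects.

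1. Two half-planes meeting along $L$ at an angle close to $\pi$ show that $\delta=0$ is not allowed.
2. Planar $C^{1,\alpha}$ domains and graphs of $W^{2,p}$ functions show that $\gamma$ is optimal.
3. Unlike for area, a mass bound alone does not suffice. The cone $\{|y|=\lambda|x|\}\subset\mathbb R^2\times\mathbb R^2$ is a linear image of the Clifford cone, so it is stationary for a linear image of area. Its density $\pi\lambda/(1+\lambda^2)$ equals $\frac12$ for a suitable $\lambda$.

Apart from classical results, the proofs use only the following theorem from the preprint [DGPR].

**Theorem MS** [DGPR, Theorem 1.1]. *Let $\mathcal K\subset\mathbb R^{N\times N}$ be compact and convex. Suppose its elements have $m$-th singular value at least $\lambda>0$ and largest singular value at most $\lambda'$. Let $\mu=\theta\mathcal H^m\llcorner M$ be a finite positive measure with $\mathcal H^m(M)<\infty$. Let $X:M\to\mathcal K$ be such that the row-wise divergence of $X\mu$ is a finite measure. Then*
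$$\mu(\mathbb R^N)\le C(N,\lambda,\lambda')\,\mathcal H^m(M)^{1/m}\,|\operatorname{div}(X\mu)|(\mathbb R^N).$$

Neither monotonicity nor reflection is available at the boundary. We therefore use only test fields that vanish on $\Gamma$.

## 2. Reduction to a flat boundary

Fix a $C^1$-compact set $\mathcal A$ of stresses satisfying (Q) with a common $\Lambda$, invariant under orthogonal changes of coordinates. Constants may depend on $\mathcal A,\Lambda,m,n,\alpha,p$, and on $\delta$ where it appears.

Let $L$ be either empty or an $(m-1)$-dimensional subspace. We consider rectifiable varifolds $V=\mathbf v(M,\theta)$ in $B_1$, with $\theta\ge1$ on $M$ and with weight $\mu$ satisfying $\mu(B_1)\le2\omega_m$, such that
$$\int\operatorname{tr}(\mathsf A\,Dg)\,d\mu=-\int H\cdot g\,d\mu\qquad\text{for all }g\in C^1_c(B_1\setminus L;\mathbb R^N).\tag{1}$$
Here $\mathsf A(z)$ is a Borel matrix field with image in $T=T_zM$. We call $V$:

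- an *$\eta$-solution* if $\|H\|_{L^p(\mu)}\le\eta$ and $|\mathsf A(z)-A(T_zM)|\le\eta$ for one fixed $A\in\mathcal A$;
- *$\varepsilon$-admissible* if $L\ne\emptyset$, $\|H\|_{L^p(\mu)}\le\varepsilon$, and $\mathsf A(z)=A_z(T_zM)$, where $A_z\in\mathcal A$ and $\|A_z-A_{z'}\|_{C^0}\le\varepsilon|z-z'|^\gamma$ on $B_1$.

In both cases (1) extends to all $g\in C_c^1(B_1)$ vanishing on $L$. Indeed, cutting off at distance $s$ from $L$ produces an error at most $C\mu(\{\operatorname{dist}(\cdot,L)<2s\})+o(1)$, and $\mu(L)=0$.

Let $V_{a,s}$ be the image of $V$ under $z\mapsto(z-a)/s$. Suppose that $V$ is $\varepsilon$-admissible, $B_s(a)\subset B_1$ and $\mu(B_s(a))\le2\omega_ms^m$. If $a\in L$, then $V_{a,s}$ is an $\varepsilon s^\gamma$-solution in $B_1$. The same holds, with empty boundary, if $B_s(a)\cap L=\emptyset$.

Now let $V$ be as in Theorem A or B, and rescale to $r=1$. Write $z=(z',z'')\in L\times L^\perp$ and $\Psi(z)=(z',z''-\varphi(z'))$. Put $Q=D\Psi(z)$, and let $J_Q(T)$ be the Jacobian of $Q$ on $T$. Testing with $g\circ\Psi$ shows that $\Psi_\#V$ satisfies (1) with stress
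$$A_{\Psi(z)}(Q(T))=J_Q(T)^{-1}\,Q\,A^F_z(T),$$
and with $H$ replaced by $(H+D_zF)/J_Q$.

This stress satisfies (Q), with exposing matrices $C\mathcal N_SQ^{-1}$. Letting $z$ vary, letting $Q$ range over all matrices with $\|Q^{\pm1}\|_{\rm op}\le2$, and rotating, we obtain a compact family $\mathcal A$.

Restrict $\Psi_\#V$ to $B_{1-\kappa}$ and dilate to $B_1$. The result is $C\mathbf d$-admissible. The mass bound grows by a factor at most $1+C\mathbf d$, and spanning is preserved. In Theorem A, the $L^2$ distance from $S$ remains at most $Ce$. Finally, $\Psi^{-1}$ is $C\mathbf d$-close to the identity in $C^{1,\alpha}$. Hence **it suffices to prove Theorems A and B for admissible varifolds.**

## 3. Density and energy estimates

The identity $A(S)\mathcal N_S=0$ and the test field in Lemma 3 come from [DT] and [JKL].

**Lemma 1.** *Let $A\in\mathcal A$, $S\in G$, and let $\mathcal N=\mathcal N_S$ be as in (Q).*

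*(a) We have $A(S)\mathcal N=0$. On matrices $\xi=S^\perp\xi S$, the bilinear form $\mathbf a(\xi,\xi')=\operatorname{tr}(DA(S)[\xi+\xi^t]\,\mathcal N\xi')$ satisfies $\mathbf a(\xi,\xi)\ge|\xi|^2$.*

*(b) There is $\lambda=\lambda(\mathcal A)>0$ such that every matrix in $\operatorname{conv}A(G)$ has $m$-th singular value at least $2\lambda$.*

*Proof.* (a) Since $A(T)=TA(T)$ and $\mathcal NS=0$,
$$|T-S|^2\le\operatorname{tr}(A(T)\mathcal N)=\operatorname{tr}\big(A(T)\mathcal N(T-S)\big).$$
Tangent vectors to $G$ at $S$ have the form $\xi+\xi^t$, and $\mathcal N\xi^t=0$. The first-order term gives $\operatorname{tr}(A(S)\mathcal N\xi)=0$ for all $\xi$. Taking $\xi=(A(S)\mathcal N)^t$ gives $A(S)\mathcal N=0$. We may then replace $A(T)$ by $A(T)-A(S)$ on the right, and the second-order term gives coercivity.

(b) Let $\bar A=\int A\,d\nu$, where $\nu$ is a probability measure on $G$. If $\operatorname{im}\bar A$ lies in some $S\in G$, then $0=\operatorname{tr}(\mathcal N_S\bar A)\ge\int|T-S|^2d\nu$, so $\bar A=A(S)$. Thus $\bar A$ always has rank at least $m$. The set of pairs $(A,\nu)$ is compact, which gives the uniform bound. ∎

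From now on $\eta\le\lambda$ is below a small fixed constant. Write $\nabla^Tf=T\nabla f$.

**Lemma 2.** *Let $V$ be an $\eta$-solution. If $0\le f\in C^1_c(B_1)$ vanishes on $L$, then*
$$\|f\|_{L^{m/(m-1)}(\mu)}\le C\int|\nabla^Tf|\,d\mu.\tag{2}$$
*If $z\in\operatorname{spt}\mu$ and $B_r(z)\subset B_1$, then, whether or not this ball meets $L$,*
$$\mu(B_r(z))\ge cr^m.\tag{3}$$

*Proof.* Apply Theorem MS to $\mathsf A^t\mu\llcorner\{f>t\}$, taking for $\mathcal K$ the transposed closed $\lambda$-neighbourhood of $\operatorname{conv}A(G)$. Estimate the divergence by testing (1) with cutoffs of $f$. Since $\operatorname{im}\mathsf A\subset T$ and $\theta\ge1$, we get for a.e. $t>0$
$$\mu(\{f>t\})^{1-1/m}\le C\int_{\{f>t\}}|H|\,d\mu-C\frac d{dt}\int_{\{f>t\}}|\nabla^Tf|\,d\mu.$$
The first term on the right is at most $C\eta\,\mu(\{f>t\})^{1-1/m}$ and can be absorbed. Integration in $t$ gives (2).

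For balls disjoint from $L$, the same argument gives $\mu(B_s(z))^{1-1/m}\le C\frac d{ds}\mu(B_s(z))$. This proves (3) for such balls.

Now let $L\neq\emptyset$ and $d=\operatorname{dist}(\cdot,L)$. Choose $S_1,S_2\supset L$ with $|S_1-S_2|^2=2$, and put $\mathcal N=\mathcal N_{S_1}+\mathcal N_{S_2}$. Then $|\mathcal Nz|\le Cd(z)$ and $\operatorname{tr}(\mathsf A\mathcal N)\ge1-C\eta\ge\frac12$. Testing with $f(z)\mathcal Nz$ gives the Hardy-type inequality
$$\int f\,d\mu\le C\int d\,(|\nabla f|+f|H|)\,d\mu\qquad\text{for all }0\le f\in C^1_c(B_1).\tag{4}$$

Suppose $a\in L$, $B_s(a)\subset B_1$ and $\mu(B_s(a))\le(\epsilon s)^m$, where $\epsilon$ is a small constant. The case of (3) already proved forces $d\le C\epsilon s$ on $\operatorname{spt}\mu\cap B_{3s/4}(a)$. By (4) and Hölder's inequality,
$$\mu(B_{s/2}(a))\le C\epsilon(\epsilon s)^m+C(\epsilon s)^{m+1-m/p}\le(\epsilon s/2)^m.$$
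So the smallness persists at all radii $2^{-j}s$.

Let $z\in\operatorname{spt}\mu\setminus L$. If $d(z)\ge r/8$, then (3) is already known. Otherwise let $a$ be the projection of $z$ to $L$, so that $B_{r/2}(a)\subset B_r(z)$. Suppose $\mu(B_{r/2}(a))\le(\epsilon r/2)^m$. Taking a radius $2^{-j}r\in[2d(z),4d(z))$ gives $c\,d(z)^m\le(4\epsilon d(z))^m$, which is false for small $\epsilon$. This proves (3) off $L$. Since $\mu(L)=0$, such points are dense in $\operatorname{spt}\mu$, and (3) follows. ∎

For an affine $m$-plane $P$, define
$$y_P(z)=z-\operatorname{proj}_P(z),\qquad E(a,r,P)^2=r^{-m-2}\int_{B_r(a)}|y_P|^2d\mu.$$
As in [DFT], (3) implies a height bound. Suppose $B_r(a)\subset B_1$ and $E(a,r,P)\le1$. Applying (3) with radius $\min\{|y_P(z)|/2,r/4\}$ gives
$$|y_P|\le Cr\,E(a,r,P)^{2/(m+2)}\quad\text{on }\operatorname{spt}\mu\cap B_{3r/4}(a).\tag{5}$$

**Lemma 3.** *Let $V$ be an $\eta$-solution, and let $P\supset L$ be an affine plane parallel to $S\in G$. For $s<1$,*
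$$\|T-S\|_{L^2(B_s,\mu)}+\|y_P\|_{L^{2m/(m-1)}(B_s,\mu)}\le C_s\big(E(0,1,P)+\eta\big).$$

*Proof.* Test (1) with $\zeta^2\mathcal N_Sy_P$, where $\zeta$ is a cutoff. The matrix $\mathsf A-A(T)$ has image in $T$, and $|\mathcal N_ST|\le\Lambda|T-S|$. Therefore
$$\operatorname{tr}(\mathsf A\mathcal N_S)\ge|T-S|^2-C\eta|T-S|.$$
Lemma 1(a) gives $|\mathsf A\mathcal N_S|\le C(|T-S|+\eta)$, and $\|H\|_{L^2}\le C\eta$ because $p>2$. Young's inequality now bounds the first term in the statement. For the second, apply (2) to $\zeta^2|y_P|^2$ and use $|\nabla^Ty_P|\le|T-S|$. ∎

## 4. Flat limits

The next lemma is a form of Allard's strong constancy lemma [A86]. The proof follows [DDG].

**Lemma 4.** *Let $U\subset\mathbb R^m$ be open and let $\rho_k\ge0$ be bounded in $L^1(U)$. Suppose $\nabla\rho_k=\operatorname{div}X_k+Y_k$, where the measures $X_k,Y_k$ satisfy $|X_k|(U)\to0$ and $\sup_k|Y_k|(U)<\infty$. Then $(\rho_k)$ is precompact in $L^1_{\rm loc}(U)$.*

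*Proof.* Multiply by a cutoff, and mollify so finely that $\rho_k$ changes by $o(1)$ in $L^1$. We may then assume that everything is smooth and supported in a fixed ball. Let $\Phi$ be the fundamental solution of the Laplacian, and write
$$\rho_k=\nabla\Phi*Y_k+\nabla\Phi*\operatorname{div}X_k=:f_k+h_k.$$
The sequence $f_k$ is precompact in $L^1_{\rm loc}$. The sequence $h_k$ tends to zero in distributions, and also in measure by the weak $(1,1)$ Calderón–Zygmund estimate. Since $h_k^-\le|f_k|$, Vitali's theorem gives $h_k^-\to0$ in $L^1_{\rm loc}$. Hence $\int\zeta|h_k|=\int\zeta h_k+2\int\zeta h_k^-\to0$ for every cutoff $\zeta$. ∎

Choose coordinates with $S=\mathbb R^m\times\{0\}$ and, if $L\neq\emptyset$, $L=\mathbb R^{m-1}\times\{0\}$. Write $x=\mathbf p(z)$ for the projection to $S$, and $J\le1$ for its Jacobian on $T$. Put
$$D_s=B_s\cap S,\qquad Z=\{|x|<\tfrac12,\ |S^\perp z|<\tfrac12\}\Subset B_{3/4}.$$
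For $i\le m$ choose $b_i$ with $A(S)b_i=\mathbf e_i$ and $|b_i|\le C$, and set $\mathbf t_i=\mathsf Ab_i\in T$. For $f\in C_c^1(B_1)$ vanishing on $L$,
$$\int\nabla f\cdot\mathbf t_i\,d\mu=-\int fH\cdot b_i\,d\mu,\qquad|\mathbf t_i-\mathbf e_i|\le C(|T-S|+\eta).\tag{6}$$
When $E(0,1,S)$ is small, (5) keeps the support away from the top and bottom of $Z$. We may then integrate over $Z$ and use test functions that are compactly supported only in $x\in D_{1/2}$.

A *flat sequence* is a sequence of $\eta_k$-solutions, with the same $L$, such that $\eta_k\to0$ and $E_k(0,1,S)\to0$. By the area formula, $\mathbf p_\#(\psi J\mu_k\llcorner Z)$ has Lebesgue density
$$\rho_k[\psi](x)=\sum_{z\in M_k\cap Z,\ \mathbf p(z)=x}\theta_k(z)\psi(z).$$

**Lemma 5.** *Let $(V_k)$ be a flat sequence.*

*(a) If $\psi_k\in C^1(B_1)$, $0\le\psi_k\le C$ and $\int_Z|\nabla^T\psi_k|\,d\mu_k\le C$, then $\rho_k[\psi_k]$ is precompact in $L^1_{\rm loc}(D_{1/2}\setminus L)$.*

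*(b) A subsequence of $\mu_k$ converges in $B_1$ to $\vartheta\,\mathcal H^m\llcorner D_1$. The function $\vartheta$ is constant on each component of $D_1\setminus L$ and takes values in $\{0\}\cup[1,\infty)$. The supports converge locally in $B_1$ to the support of the limit.*

*Proof.* By Lemma 3, $\int_{B_s}|T-S|^2d\mu_k\to0$ for every $s<1$.

(a) For $\zeta\in C^1_c(D_{1/2}\setminus L)$, identity (6) with $f=\zeta(x)\psi_k$ gives
$$\int\rho_k[\psi_k]\,\partial_i\zeta\,dx=\int_Z\psi_k\nabla\zeta\cdot(J\mathbf e_i-\mathbf t_i)\,d\mu_k-\int_Z\zeta\,(\nabla\psi_k\cdot\mathbf t_i+\psi_kH_k\cdot b_i)\,d\mu_k.$$
So Lemma 4 applies.

(b) Any weak limit $\mu$ is supported in $S$. By (6), $\int\partial_if\,d\mu=0$ for $i\le m$ whenever $f$ vanishes on $L$. Thus $\mu$ has constant density on each component of $D_1\setminus L$.

If $L\ne\emptyset$, take $f=\zeta(z)\,x_m\,\zeta_0(x_m/s)$, with $\zeta_0$ a cutoff equal to $1$ near $0$. Letting $s\to0$ gives $\mu(L)=0$.

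By (a), $\rho_k[1]\to\vartheta$ in $L^1_{\rm loc}(D_{1/2}\setminus L)$. Each $\rho_k[1]$ takes values in $\{0\}\cup[1,\infty]$, so $\vartheta$ does too. Convergence of supports follows from (3). ∎

## 5. Decay of the excess

Fix a radial function $0\le\chi\in C_c^\infty(B_{1/4})$ with $\int_S\chi\,d\mathcal H^m=1$. Define
$$\Theta(a,r)=\iota\,r^{-m}\int\chi\Big(\frac{z-a}r\Big)d\mu,$$
where $\iota=2$ if $a\in L$ and $\iota=1$ otherwise. This quantity recovers the multiplicity of a half-plane in the first case and of a plane in the second.

**Proposition 6.** *Given $\delta\in(0,1)$, there are $\tau\in(0,\frac18)$, $\varepsilon_0>0$ and $C$ with the following property. Let $V$ be an $\eta$-solution and let $P\supset L$ be an affine plane. If $L=\emptyset$, assume $0\in\operatorname{spt}\mu$. Suppose that, for some $e>0$,*
$$\Theta(0,1)\le2-\delta,\qquad E(0,1,P)\le e\le\varepsilon_0,\qquad\eta\le\varepsilon_0e.$$
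*Then:*

1. *there is an affine plane $P'\supset L$ with $\sup_{B_1}|y_P-y_{P'}|\le Ce$ and $E(0,\tau,P')\le\tau^\gamma e$;*
2. *$\mu(B_\tau)\le2\omega_m\tau^m$;*
3. *$|\Theta(0,\tau)-\Theta(0,1)|\le Ce^{2/(m+2)}$.*

*Proof.* Consider a sequence satisfying the hypotheses with $e_k\to0$ and $\eta_k/e_k\to0$. Rotate so that $P_k$ is parallel to $S$. By (5), $P_k\to S$ also when $L=\emptyset$, so the sequence is flat. Passing to subsequences, we assume that the measures, the stresses $A_k$, and their exposing matrices $\mathcal N_k$ at $S$ all converge.

If the limit measure is zero, then $\mu_k(B_{1/2})=0$ for large $k$, and conclusions 1 and 2 are trivial. Otherwise, Lemma 5 and the bound on $\Theta$ show that the limit in $Z$ is $\vartheta_0\mathcal H^m\llcorner\Omega$, with $1\le\vartheta_0\le2-\delta$. Here $\Omega=D_{1/2}$ if $L=\emptyset$, and $\Omega$ is one of the two open half-discs otherwise.

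Put $v_k=y_{P_k}/e_k$ and $\xi_k=S^\perp TS/e_k$. Lemma 3 gives
$$\int_Z\Big(|v_k|^{2m/(m-1)}+e_k^{-2}|T-S|^2\Big)d\mu_k\le C.\tag{7}$$

*Step 1: strong convergence of the height.* We may assume $\rho_k[1]\to\vartheta_0$ a.e. in $\Omega$. Then a.e. point of $\Omega$ eventually belongs to
$$K_k=\{x\in\Omega:1\le\rho_k[1](x)<2\}.$$
Over each $x\in K_k$ lies exactly one point of $M_k\cap Z$. Let $w_k(x)$ be the value of $v_k$ at that point.

For each component $j$, apply Lemma 5(a) to $\psi_k=\frac\pi2+\arctan v_k^j$, as (7) permits. On $K_k$ we have $\rho_k[\psi_k]=\rho_k[1](\frac\pi2+\arctan w_k^j)$. So a subsequence of $w_k$ converges a.e. to some $w$, and $\int_\Omega|w|^2\le1$ by Fatou's lemma.

We claim that
$$\int_Z\Phi(x,v_k)\,d\mu_k\to\vartheta_0\int_\Omega\Phi(x,w)\,dx\tag{8}$$
for every continuous $\Phi$ with $|\Phi(x,v)|\le C(1+|v|^2)$. The measure $J\mu_k\llcorner(Z\cap\mathbf p^{-1}K_k)$ is at most $\mu_k\llcorner Z$, and both masses tend to $\vartheta_0|\Omega|$. For bounded $\Phi$, (8) therefore follows from the area formula and dominated convergence. The general case follows by truncation, since $2m/(m-1)>2$ in (7).

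*Step 2: gradient and boundary values.* By (7) and Cauchy–Schwarz, a subsequence of $\mathbf p_\#(\xi_k\mu_k\llcorner Z)$ converges weakly to $\vartheta_01_\Omega\,\xi\,dx$, with $\|\xi\|_{L^2}\le C$.

Use (6) with $f=\zeta(x)v_k^j$. Any $\zeta\in C^1_c(D_{1/2})$ is allowed, because $v_k=0$ on $L$. Since $\mathbf t_i\in T$,
$$S^\perp\mathbf t_i=S^\perp T\mathbf e_i+O\big(|T-S|(|T-S|+\eta_k)\big).$$
Passing to the limit gives $\int_\Omega(w\,\partial_i\zeta+\zeta\,\xi\mathbf e_i)\,dx=0$. Thus the extension of $w$ by zero belongs to $W^{1,2}(D_{1/2})$, with gradient $1_\Omega\xi$. In particular, $w$ has zero trace on $L$.

*Step 3: the linear system.* Test (1) with $\mathcal N_k\zeta(x)$, where $\zeta\in C^1_c(\Omega;S^\perp)$, and divide by $e_k$. We have $A_k(S)\mathcal N_k=0$. By compactness of $\mathcal A$ in $C^1$, uniformly in $k$,
$$A_k(T)-A_k(S)=e_k\,DA_k(S)[\xi_k+\xi_k^t]+o(|T-S|).$$
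Using (7) and $\eta_k/e_k\to0$, we obtain $\int_\Omega\mathbf a(Dw,D\zeta)\,dx=0$. Here $\mathbf a$ is the coercive form of Lemma 1 for the limiting stress and exposing matrix.

Standard interior and flat-boundary estimates for constant-coefficient systems give $\|w\|_{C^2(\Omega\cap D_{1/4})}\le C$. The affine map $\ell(x)=w(0)+Dw(0)x$ vanishes on $L$. Set
$$P_k'=\{z:y_{P_k}(z)=e_k\ell(x)\}.$$
Then $P'_k\supset L$ and $\sup_{B_1}|y_{P_k}-y_{P_k'}|\le C_1e_k$. By (8), for every $\tau<\frac18$,
$$\limsup_k e_k^{-1}E_k(0,\tau,P'_k)\le C_1\tau,\qquad\limsup_k\mu_k(B_\tau)\le(2-\delta)\omega_m\tau^m.$$
The constant $C_1$ depends on neither $\tau$ nor the sequence. Fix $\tau$ with $C_1\tau<\tau^\gamma$. Conclusions 1 and 2 now follow by contradiction, for $\varepsilon_0$ small enough.

*Step 4: conclusion 3.* Let $V$ be as in the statement, with $P$ parallel to $S$. The function $f(x)=\tau^{-m}\chi(x/\tau)-\chi(x)$ on $S$ is even in $x_m$ and has zero integral on each half-space. So there is $X\in C_c^\infty(D_{1/2};S)$ with $\operatorname{div}X=f$ and $X=0$ on $\{x_m=0\}$.

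Explicitly, the function $\bar f(x')=\int_0^\infty f(x',t)\,dt$ has zero integral, so $\bar f=\operatorname{div}'Y$ with $Y$ smooth and supported in $\{|x'|<\frac14\}$. Take a smooth even $h$ supported in $\{0<|t|<\frac14\}$ with $\int_0^\infty h=1$, and set
$$X=\Big(h(x_m)Y(x'),\ \int_0^{x_m}\big(f(x',t)-h(t)\bar f(x')\big)dt\Big).$$

Apply (6) to $X_i$ and sum over $i$. Lemma 3 gives $|\int_Zf(x)\,d\mu|\le Ce$. By (5), $|z-x|\le Ce^{2/(m+2)}$ on $\operatorname{spt}\mu\cap Z$. Replacing $x$ by $z$ in the arguments of $\chi$ proves conclusion 3. ∎

**Corollary 7.** *Let $V$ be $\varepsilon$-admissible and $B_r(a)\subset B_1$. Assume either that $a\in L\subset P$, or that $a\in\operatorname{spt}\mu$ and $B_r(a)\cap L=\emptyset$. Suppose*
$$\mu(B_r(a))\le2\omega_mr^m,\qquad\Theta(a,r)\le2-\delta,\qquad E(a,r,P)\le K\varepsilon r^\gamma.$$
*If $\varepsilon$ is small, depending also on $K$, then for $r_j=\tau^jr$ we have*
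$$\mu(B_{r_j}(a))\le2\omega_mr_j^m,\qquad|\Theta(a,r_j)-\Theta(a,r)|\le\delta/4.$$
*Moreover, there is a plane $P_a\ni a$, containing $L$ if $a\in L$, such that for $0<s\le r$*
$$\sup_{B_r(a)}|y_{P_a}-y_P|\le C_K\varepsilon r^{1+\gamma},\qquad E(a,s,P_a)\le C_K\varepsilon s^\gamma,\qquad\mu(B_s(a))\le Cs^m.$$

*Proof.* Take $\tau$ and $\varepsilon_0$ from Proposition 6 with $\delta/2$ in place of $\delta$. Apply that proposition inductively to $V_{a,r_j}$, with $e_j=\max\{K,\varepsilon_0^{-1}\}\,\varepsilon r_j^\gamma$. The total change of $\Theta$ is at most $C\sum_je_j^{2/(m+2)}\le\delta/4$, so the induction continues indefinitely.

The resulting planes satisfy $\sup_{B_{r_j}(a)}|y_{P_{j+1}}-y_{P_j}|\le Ce_jr_j$. They therefore converge to a plane $P_a$ with $\sup_{B_{r_j}(a)}|y_{P_a}-y_{P_j}|\le Ce_jr_j$. This gives the estimates. In the interior case, $a\in P_a$ follows from (5). ∎

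## 6. Proof of Theorem A

By Section 2, after halving $\delta$, we may assume that $V$ is $\varepsilon$-admissible, with
$$0\in\operatorname{spt}\mu,\qquad\mu(B_1)\le(1-\delta)\omega_m,\qquad E(0,1,S)\le\varepsilon.$$

*Step 1: boundary points.* By Lemma 5, any limit of such varifolds as $\varepsilon\to0$ is nonzero, and its two multiplicities have sum at most $2-2\delta$. So it is a single half-disc with multiplicity in $[1,2-2\delta]$. Hence, for small $\varepsilon$ and all $a\in L\cap B_{1/4}$,
$$\mu(B_{1/2}(a))\le2\omega_m2^{-m},\qquad\tfrac34\le\Theta(a,\tfrac12)\le2-\tfrac74\delta.$$
Corollary 7 applies with $r=\frac12$ and $P=S$. It gives planes $P_a$, and at all radii $r_j=\tau^j/2$ it gives
$$\tfrac12\le\Theta(a,r_j)\le2-\tfrac32\delta,\qquad E(a,r_j,S)\le C\varepsilon.$$
In particular, $L\cap B_{1/4}\subset\operatorname{spt}\mu$. Applying Lemma 5 at the radius $r_j$ with $\tau r_j<2s\le r_j$ yields the following statement.

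$(*)$ *If $\varepsilon_k\to0$, $a_k\in L\cap B_{1/4}$ and $0<s_k\le\frac14$, then a subsequence of $(V_k)_{a_k,s_k}$ converges in $B_2$, together with its supports, to one half of $S$ with constant multiplicity in $[1,2-\frac32\delta]$.*

Consequently, for small $\varepsilon$, the support meets exactly one of the two balls $B_{s/2}(a\pm s\mathbf e_m)$. Each alternative is an open condition on $(a,s)$. By connectedness the sign is constant, and we take it to be $+$.

*Step 2: interior points.* Let $z\in\operatorname{spt}\mu\cap B_{1/8}\setminus L$. Let $a$ be its projection to $L$, and put $d=|z-a|$. By $(*)$ with $s=d$, for small $\varepsilon$ we have
$$z\in B_{d/2}(a+d\mathbf e_m),\qquad\mu(B_{d/2}(z))\le2\omega_m(d/2)^m,\qquad\Theta(z,d/2)\le2-\delta.$$
Also $E(z,d/2,P_a)\le CE(a,2d,P_a)\le C\varepsilon d^\gamma$. So Corollary 7 applies in $B_{d/2}(z)$ and gives a plane $P_z$. Its bound on $\Theta$ also gives $\theta(z)<2$ for a.e. such $z$.

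For $d/2\le s\le\frac18$ we have $B_s(z)\subset B_{3s}(a)$, and $|y_{P_z}-y_{P_a}|\le C\varepsilon d^\gamma s$ on $B_s(z)$. Write $P_z=z+S_z$. We conclude that for all $z\in\operatorname{spt}\mu\cap B_{1/8}$ and $s\le\frac18$,
$$E(z,s,P_z)\le C\varepsilon s^\gamma,\qquad cs^m\le\mu(B_s(z))\le Cs^m,\qquad|S_z-S|\le C\varepsilon.\tag{9}$$

*Step 3: the support lies in a graph.* Let $\Sigma_0=\operatorname{spt}\mu\cap\overline B_{1/40}$. Take distinct $z,z'\in\Sigma_0$ and put $s=|z-z'|$. Define the affine map $h=y_{P_{z'}}\circ\operatorname{proj}_{P_z}$ and set $\bar h=\sup_{B_s(z)}|h|$. Since $|h|\le|y_{P_z}|+|y_{P_{z'}}|$, (9) gives
$$\int_{B_s(z)}|h|^2d\mu\le C\varepsilon^2s^{m+2+2\gamma}.$$

Suppose $\bar h>0$. For small $\beta>0$, the set
$$B_s(z)\cap\{|h|\le\beta\bar h\}\cap\{|y_{P_z}|\le\beta s\}$$
lies within $C\beta s$ of an $(m-1)$-plane. It is covered by $C\beta^{1-m}$ balls of radius $\beta s$, so by (9) its measure is at most $C\beta s^m$. Fix $\beta$ so that this is at most $\frac12\mu(B_s(z))$.

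For small $\varepsilon$, (5) gives $|y_{P_z}|\le\beta s$ on $\operatorname{spt}\mu\cap B_s(z)$. Thus $|h|>\beta\bar h$ on at least half of the measure of $B_s(z)$, and
$$\sup_{P_z\cap B_s(z)}\operatorname{dist}(\cdot,P_{z'})=\bar h\le C\varepsilon s^{1+\gamma}.\tag{10}$$

By (9) and (10), $|\mathbf p(z)-\mathbf p(z')|\ge s/2$. Moreover, the affine functions with graphs $P_z$ satisfy Whitney's $C^{1,\gamma}$ compatibility conditions on the compact set $K_0=\mathbf p(\Sigma_0)$. Whitney's extension theorem gives $u:S\to S^\perp$ with $\|u\|_{C^{1,\gamma}}\le C\varepsilon$ whose graph over $K_0$ is $\Sigma_0$. By Steps 1 and 2,
$$L\cap B_{1/40}\subset K_0\subset\{x_m\ge0\}.$$

*Step 4: there are no holes.* The set $K_0$ meets $U=D_{1/50}\cap\{x_m>0\}$. Suppose $U\not\subset K_0$. Then some open ball in $U\setminus K_0$ has a point $x_0\in K_0\cap U$ on its boundary. Let $z_0=(x_0,u(x_0))$.

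The rescalings of $V$ at $z_0$, along the radii of Corollary 7, form a flat sequence with respect to $S_{z_0}$, with empty boundary. By Lemma 5 their supports subconverge to the whole unit disc of $S_{z_0}$. But the projection of this limit to $S$ omits an open half-space, a contradiction.

So in $B_{1/50}$ the support coincides with the graph of $u$ over $\{x_m\ge0\}$. Undoing the flattening proves Theorem A. ∎

## 7. Proofs of Theorems B and C

**Proof of Theorem B.** Let $V_k$ be $\varepsilon_k$-admissible and span $L$, with $\varepsilon_k\to0$ and $\limsup_k\mu_k(B_1)\le\omega_m/2$. By Section 6, it suffices to find a plane $S\supset L$ with $E_k(0,1,S)\to0$ along a subsequence.

Consider the circular projection $\Pi(z)=(z',|z''|)\in\mathbb R^m$, and let $D^+=D_1\cap\{x_m>0\}$. For $z\notin L$ put $\hat z=z''/|z''|$ and $\hat S_z=L\oplus\mathbb R\hat z$. The Jacobian $J_\Pi$ of $\Pi$ on a plane $T$ is at most $1$, with equality only for $T=\hat S_z$.

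The map $\Pi:B_1\to D_1$ is proper and fixes $L$. If $R_k$ is a spanning current, the constancy theorem gives $\Pi_\#R_k=\pm[\![D^+]\!]$. So $\Pi(\operatorname{spt}\mu_k)\supset D^+$. By (3), $\mathcal H^m(\operatorname{spt}\mu_k\setminus M_k)=0$. The area formula therefore gives
$$\Pi_\#(J_\Pi\mu_k)\ge\mathcal L^m\llcorner D^+.$$
Comparing total masses, we find that $\int(1-J_\Pi)\,d\mu_k\to0$ and that $\Pi_\#\mu_k\to\mathcal L^m\llcorner D^+$ in total variation.

Pass to a varifold limit $V$ with weight $\mu$, and to a limit stress $A$. Then:

- $\Pi_\#\mu=\mathcal L^m\llcorner D^+$, so $\mu(L)=0$ and $\mu_k(B_1)\to\mu(B_1)$;
- $T=\hat S_z$ for $V$-a.e. $(z,T)$;
- $\int\operatorname{tr}(A(\hat S_z)Dg)\,d\mu=0$ for $g\in C^1_c(B_1\setminus L)$.

Using the pseudoinverse, choose $C^1$ maps $b_i(\hat z)$ with $A(\hat S_z)b_i=\mathbf e_i$ for $i<m$ and $A(\hat S_z)b_m=\hat z$. Test with $g=\zeta(\Pi z)\psi(\hat z)b_i(\hat z)$, where $\zeta\in C^1_c(D^+)$ and $\psi$ is $C^1$. The derivative of $\hat z$ along $\hat S_z$ vanishes, so
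$$\int\psi(\hat z)\,(\partial_i\zeta)(\Pi z)\,d\mu=0.$$
Hence, in the coordinates $(\Pi z,\hat z)$, we have $\mu=(\mathcal L^m\llcorner D^+)\otimes\nu$ for a probability measure $\nu$ on the unit sphere of $L^\perp$.

The bound (3) passes to $\mu$. For $v\in\operatorname{spt}\nu$ and small $s$, it gives
$$cs^m\le\mu(B_s(v/2))\le\omega_ms^m\nu(B_{Cs}(v)).$$
So $\nu$ consists of finitely many atoms. Lemma 5(b), applied in a small ball around $v/2$, shows that each atom has mass at least $1$. Thus $\nu$ is a single atom and $\mu$ is a half-disc in some $S\supset L$. No mass is lost at $\partial B_1$, so $E_k(0,1,S)\to0$. ∎

The constant $\sigma$ depends on $F$ only through $\Lambda$ and a compact family containing its stresses.

**Proof of Theorem C.** Suppose there are counterexamples $F_k,u_k$ with $\delta_0=1/k$. Translate the singular point to $0$. After rotating $\mathbb R^m$, dilating by sufficiently large factors and passing to a subsequence, we may assume:

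- $\mathbf d_k(1)\to0$;
- on bounded sets, $\|H_k\|_{L^p}\to0$, and uniformly in $z$ we have $D_zF_k\to0$ and $F_k(z,\cdot)\to1$ in $C^2(G)$;
- the domains converge to $\{x_m>0\}$, and $u_k$ converges locally uniformly to a Lipschitz map $u$ that agrees with a linear map $\ell$ on $\{x_m=0\}$;
- the graph varifolds $V_k$ converge to a varifold $V$.

The limit $V$ is stationary for area away from the boundary plane. Its weight is comparable to $\mathcal H^m\llcorner\operatorname{graph}u$, so $V$ is rectifiable by Allard's rectifiability theorem [A72]. The identity $\int\zeta(x)J(T)\,dV_k=\int_{\Omega_k}\zeta\,dx$ passes to the limit and shows that $V$ has multiplicity one.

Let $g=I+Du^tDu$. By stationarity, all the functions $x_i$ and $u^j$ solve the same uniformly elliptic scalar equation
$$\operatorname{div}\big(\sqrt{\det g}\;g^{-1}\nabla v\big)=0.$$
Take $v=u^j-\ell^j$ and $c=\inf v/x_m$, which is finite. Both $v-cx_m$ and $x_m$ are nonnegative solutions vanishing on the boundary. The boundary Harnack principle [CFMS] gives, on half-balls $D_R^+$,
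$$\sup_{D_R^+}\frac{v-cx_m}{x_m}\le C\inf_{D_R^+}\frac{v-cx_m}{x_m},$$
with $C$ independent of $R$. Letting $R\to\infty$ gives $v=cx_m$. So $u$ is linear and $\|V_k\|(B_1)\to\omega_m/2$.

For large $k$, the stresses of the $F_k$ on $\overline B_1$, together with that of area, form a compact family satisfying (Q) uniformly. So Theorem B applies with a single $\sigma$. The graph of $u_k$ is then a $C^{1,\gamma}$ manifold with boundary near $0$. Its tangent planes have slope at most $K$, so $u_k$ is $C^{1,\gamma}$ there. This is a contradiction. ∎

## 8. Proof of Theorem D

We first construct an immersed minimal cone with flat boundary, by equivariant reduction in the manner of Hsiang–Lawson [HL]. We then lift it to a graph and adjust the integrand along its Gauss image. Fitting an integrand to a prescribed homogeneous map is an idea familiar from [SY]. The notation in this section is independent of the preceding sections.

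### 8.1. The profile equation

Identify $\mathbb R^5$ with the traceless symmetric $3\times3$ matrices. For $\xi\in\mathbb S^2$ put $Y(\xi)=\sqrt{3/2}\,(\xi\otimes\xi-I/3)$. Then $|Y|=1$ and $|dY_\xi v|^2=3|v|^2$. Given a function $t(\phi)$, consider the $O(3)$-equivariant immersion
$$X(\phi,\xi)=\big(\tanh t,\ \operatorname{sech}t\,\cos\phi\;\xi,\ \operatorname{sech}t\,\sin\phi\;Y(\xi)\big)\in\mathbb S^8\subset\mathbb R\times\mathbb R^3\times\mathbb R^5.$$
Its volume is $4\pi\int\operatorname{sech}^3t\,(1+2\sin^2\phi)\sqrt{1+t'^2}\,d\phi$.

The mean curvature vector is fixed by the stabilizer of $\xi$, so it lies in $\mathbb R\oplus\mathbb R\xi\oplus\mathbb RY(\xi)$. Hence $X$ is minimal exactly when $t$ is critical for this integral. With $\psi=\arctan t'$, the equation is
$$\psi'=-3\tanh t-b(\phi)\tan\psi,\qquad b(\phi)=\frac{2\sin2\phi}{1+2\sin^2\phi}.\tag{11}$$
It is invariant under each of $t\mapsto-t$, $\phi\mapsto-\phi$ and $\phi\mapsto\pi-\phi$.

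Every solution on $[0,\frac\pi2]$ satisfies
$$|t'|\le\frac6{|\sin2\phi|},\qquad|\psi'|\le15.\tag{12}$$
Indeed, let $q=6/\sin2\phi$, so that $4\le bq\le12$ and $q'\ge-q^2/3$. At a first point where $t'=q$ we would have $t''\le-(1+q^2)<q'$, which is impossible. The same applies to $-t$, and the second bound follows from the first. By reflection, a solution on $[0,\pi]$ satisfies (12) throughout.

**Lemma 8.** *Let $t_k$ solve (11) on $[0,\frac\pi2]$, with $t_k\to-\infty$ locally uniformly in $(0,\frac\pi2)$. Then $\psi_k(\frac\pi2)\to\frac\pi2$, and $t_k(\frac\pi2)>0$ for large $k$.*

*Proof.* We first show that, for large $k$, there is $\phi_k\in I=[\frac\pi{100},\frac{49\pi}{100}]$ with $\psi_k(\phi_k)\ge\phi_k$. Otherwise $b\tan\psi_k\le b\tan\phi\le\frac43$ on $I$. Then $\psi_k'\ge3-o(1)$ where $\psi_k\le0$, and $\psi_k'\ge\frac53-o(1)$ elsewhere on $I$. Since $|\psi_k|<\frac\pi2$, this forces
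$$\tfrac{12\pi}{25}=|I|\le\tfrac\pi6+\tfrac{3\pi}{10}+o(1)=\tfrac{7\pi}{15}+o(1),$$
which is false.

Next define
$$W=(1+2\sin^2\phi)\operatorname{sech}^2t\,\big(\cos\phi\sin\psi+\tanh t\sin\phi\cos\psi\big).$$
Differentiating and using (11) gives
$$W'=-2\tanh t\,\operatorname{sech}^2t\,\frac{\cos\phi}{\cos\psi}.$$
At $\phi_k$ the last factor of $W$ exceeds $\sin(\psi_k-\phi_k)\ge0$, so $W(\phi_k)>0$. If $t_k\le0$ on $[\phi_k,\frac\pi2]$, then $W(\frac\pi2)>0$. But $W(\frac\pi2)$ has the sign of $t_k(\frac\pi2)$, a contradiction.

So $t_k(\phi_k')>0$ for some $\phi'_k\in[\phi_k,\frac\pi2]$, and necessarily $\phi_k'\to\frac\pi2$. It follows that $\max_{[\pi/2-s,\pi/2]}t_k'\to\infty$ for every small $s>0$. Since $|\psi_k'|\le15$, we get $\psi_k(\frac\pi2)\to\frac\pi2$. Hence $t_k$ is increasing on a fixed left neighbourhood of $\frac\pi2$, and $t_k(\frac\pi2)>0$. ∎

Let $t_c$ be the solution with $t_c(0)=0$ and $t_c'(0)=c\ge0$.

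**Lemma 9.** *For some $c_*>0$, the solution $t_{c_*}$ exists on $[0,\pi)$, satisfies (12), and does not extend to $\pi$.*

*Proof.* Suppose every $t_c$ exists on $[0,\pi]$, and let $c\to\infty$. Integrating $t_c'\ge\tan(\arctan c-15\phi)$ gives $t_c(\frac\pi{30})\to+\infty$. By (12), $t_c\to+\infty$ locally uniformly on $(0,\frac\pi2)$. Lemma 8, applied to $-t_c$, gives $t_c(\frac\pi2)<0$ and $\psi_c(\frac\pi2)\to-\frac\pi2$.

The same integration, now starting at $\frac\pi2$, gives $t_c\to-\infty$ locally uniformly on $(\frac\pi2,\pi)$. Lemma 8, applied to $t_c(\pi-\cdot)$, gives $t_c(\frac\pi2)>0$. This is a contradiction.

The set of $c$ for which $t_c$ exists on $[0,\pi]$ is open and contains $0$. Let $c_*$ be the least positive number outside it. On $[0,\frac\pi2]$, the quantity $\frac12\log(1+t'^2)+3\log\cosh t$ has derivative $-bt'^2\le0$. So $t_{c_*}$ exists slightly beyond $\frac\pi2$. The bounds (12) pass to the limit $c\uparrow c_*$ and exclude blow-up before $\pi$. ∎

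### 8.2. Closing up at the pole

Put $\tilde t(\phi)=\pm t_{c_*}(\pi-\phi)$. By (12), its angle $\tilde\psi$ has a limit as $\phi\downarrow0$. This limit is $\pm\frac\pi2$, since the solution does not extend. Choose the sign of $\tilde t$ so that the limit is $\frac\pi2$.

For small $\phi$, (12) gives $\cot(15\phi)\le\tilde t'\le6/\sin2\phi$. So $\tilde t\to-\infty$, and $k=1/(\phi\tilde t')$ stays between two positive constants. Equation (11) becomes
$$\phi k'=-\frac{(k-1)(k+4)}k+o(1).$$
As $\log\phi\to-\infty$, the equilibrium $k=1$ is repelling. If $|k-1|\ge\epsilon$ at a sufficiently small $\phi$, then $k$ leaves every compact subset of $(0,\infty)$ as $\phi$ decreases. Therefore $k\to1$.

Set $s=\operatorname{sech}\tilde t\cos\phi$ and $f=\operatorname{sech}\tilde t\sin\phi$. Since $\phi\tilde t'\to1$, we can regard $f$ as a function of $s$ near $0$, with $f(s)=s^{2+o(1)}$ and $f'(s)\to0$.

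The immersion therefore closes up at a pole $(\pm1,0,0)$ of $\mathbb S^8$, as the $C^1$ graph of $x\mapsto f(|x|)Y(x/|x|)$ over a ball in $\mathbb R^3$. It is minimal away from $x=0$, hence weakly minimal across that point by a cutoff argument. By Morrey's regularity theorem for $C^1$ weak solutions [M], it is smooth. Since $f(s)=s^{2+o(1)}$, its second fundamental form at the pole is nonzero.

Extend $t=t_{c_*}$ oddly to $(-\pi,\pi)$. Parametrize $\mathbb S^3$ by $(\cos\varsigma\;\xi,\sin\varsigma)$, where $\varsigma\in[-\frac\pi2,\frac\pi2]$ is proportional to signed arclength along the profile from $\phi=0$. Near each pole these are geodesic polar coordinates up to scale. So we obtain a smooth minimal immersion $\mathbb S^3\to\mathbb S^8$.

Its one-homogeneous extension $X:\mathbb R^4\to\mathbb R^9$ is Lipschitz, is a minimal immersion away from $0$, and satisfies
$$X(-x)=-X(x),\qquad X(x',0)=(0,x',0).$$

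### 8.3. The Gauss map

**Lemma 10.** *The map $\mathcal G(x)=\operatorname{im}DX(x)$ induces an embedding $\mathbb{RP}^3\to G(9,4)$.*

*Proof.* Points of $\mathbb{RP}^3$ are represented by one pole and by the pairs $(\phi,\xi)$ with $0\le\phi<\pi$, where $(0,\xi)\sim(0,-\xi)$. Put $h=\sinh t$ and $l_\phi=h\,(\cos\phi,\sin\phi)+h'\,(-\sin\phi,\cos\phi)$. Then
$$\mathcal G(\phi,\xi)=\{(l_\phi\cdot a,\ a_1\xi,\ a_2Y(\xi)):a\in\mathbb R^2\}\oplus\{(0,\ \cos\phi\;v,\ \sin\phi\;dY_\xi v):v\perp\xi\}.$$

*Injectivity.* Only the plane at the pole contains $(1,0,0)$. For the other planes, let $\bar T$ be the projection to $\mathbb R^3\times\mathbb R^5$. If $\phi=0$, then $\bar T=\mathbb R^3\oplus\mathbb RY(\xi)$, which determines $\pm\xi$. If $0<\phi<\pi$, then $\bar T\cap\mathbb R^3=\mathbb R\xi$.

Comparing second summands, the only remaining possible coincidence is $\mathcal G(\phi,\xi)=\mathcal G(\pi-\phi,-\xi)$. The first summands would then give $h(\pi-\phi)=h(\phi)$ and $h'(\pi-\phi)=-h'(\phi)$. By uniqueness for (11), $t(\pi-\cdot)\equiv t$. This is impossible, since $t(0)=0$ and $|t|\to\infty$ at $\pi$.

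*Immersion.* At $(\phi,\xi)$, the kernel of $d\mathcal G$ is invariant under the stabilizer $O(2)$. If nonzero, it therefore contains $T_\xi\mathbb S^2$ or $\partial_\phi$. In the first case $\mathcal G$ would be constant on the orbit, contradicting injectivity. The second case fails because the section $(0,\cos\phi\,v,\sin\phi\,dY_\xi v)$ of $\mathcal G$ has its $\phi$-derivative outside $\mathcal G$.

At the pole, the kernel is $O(3)$-invariant. It is not the whole tangent space, since the second fundamental form is nonzero. So it is zero. ∎

### 8.4. The integrand

A $4$-plane in $\mathbb R^4\times\mathbb R^9$ that projects injectively to $\mathbb R^9$ is the graph of a linear map $q:T'\to\mathbb R^4$, with $T'\in G(9,4)$. This identifies an open subset of $G(13,4)$ with a vector bundle over $G(9,4)$.

The differential $DX$ is even and zero-homogeneous. By Lemma 10, the bundle therefore has a smooth section $Q$ with
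$$Q(\mathcal G(x))=DX(x)^{-1}\qquad(x\ne0).$$
Let $\mathcal J(q)=\det(I+q^tq)^{1/2}$, and let $\zeta\in C_c^\infty(\mathbb R)$ equal $1$ on $[-1,1]$. Define
$$F_\epsilon(T',q)=\frac{\mathcal J\big(q-\epsilon\,\zeta(|q|)\,Q(T')\big)}{\mathcal J(q)},$$
and set $F_\epsilon=1$ on the rest of $G(13,4)$. Then $F_\epsilon\to1$ in $C^\infty$ as $\epsilon\to0$, so $F_\epsilon$ satisfies USAC for small $\epsilon$.

Let $u=X/\epsilon$ on $\{x_4\ge0\}$. Its graph is $\{(\epsilon x,X(x)):x_4\ge0\}$, and its tangent planes satisfy $q=\epsilon Q(T')$. For small $\epsilon$, the numerator of $F_\epsilon$ attains its minimum value $1$ at these planes. So $F_\epsilon$ agrees there to first order with $F_*=1/\mathcal J(q)$, and the two integrands give the same first variation on the graph.

The function $F_*$ is the Jacobian of the projection to $\mathbb R^9$. The $F_*$-energy of a small compactly supported variation of the graph is thus the area of the corresponding variation of the minimal immersion $X$. Hence the graph is $F_\epsilon$-stationary away from its boundary.

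The map $u$ is Lipschitz and is linear on $\{x_4=0\}$. It is one-homogeneous and, by Lemma 10, not linear. So it is not differentiable at $0$. This proves Theorem D for $(m,n)=(4,9)$.

For larger $m$ and $n$, apply the same construction to the immersion
$$(x,y)\mapsto(y,X(x),0)\in\mathbb R^{m-4}\times\mathbb R^9\times\mathbb R^{n-9},$$
extending $DX^{-1}$ by zero in the $y$ directions. The Gauss image is again an embedded $\mathbb{RP}^3$, and the lift is the graph of $(x,y)\mapsto(X(x)/\epsilon,0)$. ∎
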